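# A short proof that multiple coverings by a convex polygon split into linearly many coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aloupis, Cardinal, Collette, Langerman, Orden and Ramos proved that, for every centrally symmetric convex polygon $Q$, there is a constant $\alpha$ such that every locally finite $\alpha k$-fold covering of the plane by translates of $Q$ splits into $k$ coverings. We give a self-contained proof of about a page. It repeatedly removes a minimal hitting set and shows that each removal lowers the guaranteed number of points in a wedge by at most two. One further lemma gives the extension to all convex polygons, due to Gibson and Varadarajan.

## 1. Introduction

Polygons are closed and have nonempty interior. Point sets and families of translates may have repeated members, which are counted and colored separately. A point set or a family is *locally finite* if every bounded set meets only finitely many of its members.

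**Theorem 1** (Aloupis et al. [1]). *For every centrally symmetric convex polygon $Q$ there is a constant $\alpha$ such that the following hold for every integer $k\ge1$.*

1. *Every locally finite set $S\subset\mathbb R^2$ can be colored with $k$ colors so that every translate of $Q$ containing at least $\alpha k$ points of $S$ contains all $k$ colors.*
2. *Every locally finite family of translates of $Q$ can be partitioned into $k$ subfamilies, each of which covers every point that the family covers at least $\alpha k$ times. In particular, every locally finite $\alpha k$-fold covering of the plane splits into $k$ coverings.*

Local finiteness is also the hypothesis of [1]. It appears in the introduction of the arXiv version and in the abstract of the journal version. The linear dependence on $k$ is clearly optimal.

### Previous results

Pach [8] proved that some finite multiplicity suffices, and Pach and Tóth [9] obtained $O(k^2)$. I know of two proofs of the linear bound; see [3] for a survey of the area.

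- The original proof [1] studies the level curves of the wedges of $Q$ and their intersections inside a region of high depth. It parametrizes a family of witness wedges by a circle. It then analyzes a greedy coloring in which each point corresponds to one or two circular arcs.
- Gibson and Varadarajan [4] proved the theorem for every convex polygon. They treat the level curves one at a time. They control the effect on the remaining curves by a case analysis of antipodal and non-antipodal pairs of vertices.

### What is new

The contribution is the proof in Section 2. It uses no level curves, centerpoints, circular arcs or general position assumption, and it makes no distinction between pairs of wedge types. The only outside fact it needs is the Lebesgue number lemma.

The new ingredient is Lemma 2. Choose axes parallel to two consecutive sides of $Q$. Then a wedge of $Q$ *of any type* that contains the upper left and lower right corners of an axis-parallel rectangle contains the whole rectangle. This replaces the entire analysis of how different wedge types interact.

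Section 3 is not needed for Theorem 1. It extends the method to give a short proof of the Gibson–Varadarajan theorem.

### Ideas taken from earlier work

The duality, the reduction to wedges and the notion of boundary points go back to Pach [8]. Repeatedly removing a minimal hitting set of extreme points is the method that Smorodinsky and Yuditsky [10] used for half-planes. Keszegh and Pálvölgyi [5] developed it under the name *shallow hitting sets*.

Chekan and Ueckerdt [2, Section 3.2] constructed hitting sets for quadrants in which any three consecutive points span a rectangle containing many points. They used these for the four types of axis-parallel quadrants. Lemma 3 is a version of their observation, and the case of a parallelogram is essentially theirs. Everything we need from these sources is proved below.

## 2. Proof of Theorem 1

Let $Q$ have $n$ sides, numbered cyclically modulo $n$. Write
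$$Q=\{p: f_j(p)\le h_j \text{ for all } j\},$$
where $f_j$ is linear and the $j$th side lies on the line $f_j=h_j$. An *$i$-wedge* is a set $\{f_i\le s,\ f_{i+1}\le t\}$ with $s,t\in\mathbb R$. A *wedge* is an $i$-wedge for some $i$, called its *type*.

For the next three lemmas, fix a type $i$ and a finite point set $S$. Use $x=f_i$ and $y=f_{i+1}$ as coordinates, so that the $i$-wedges are the lower left quadrants. The polygon $Q$ lies in the quadrant $\{x\le h_i,\ y\le h_{i+1}\}$, whose apex $v_i$ is a vertex of $Q$.

For points $a,c$ with $x(a)<x(c)$ and $y(a)>y(c)$, define the open rectangle
$$R(a,c)=\{p:\ x(a)<x(p)<x(c),\ \ y(c)<y(p)<y(a)\}.$$

**Lemma 2.** *If $Q$ is centrally symmetric, then every wedge, of any type, that contains $a$ and $c$ contains $R(a,c)$.*

*Proof.* Write $f_j=\lambda x+\mu y$. If $\lambda,\mu>0$, then $f_j$ attains its maximum on $Q$ only at $v_i$. If $\lambda,\mu<0$, it attains its minimum only at $v_i$. But $f_j$ attains its maximum along the whole $j$th side and, by symmetry, its minimum along the whole opposite side. Hence $\lambda\le0\le\mu$ or $\mu\le0\le\lambda$. In either case
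$$f_j(p)\le\max\{f_j(a),f_j(c)\}\qquad\text{for all }p\in R(a,c).\tag{1}$$
Apply (1) to the two inequalities that define the wedge. ∎

Call $q\in S$ a *boundary point* if the $i$-wedge with apex $q$ contains no point of $S$ other than copies of $q$. Every $i$-wedge that meets $S$ contains a boundary point, namely any of its points of $S$ that minimizes $x+y$. Boundary points at distinct positions form a staircase: from left to right, $x$ strictly increases and $y$ strictly decreases.

**Lemma 3.** *Let $a,b,c$ be boundary points with $x(a)<x(b)<x(c)$. If an $i$-wedge $F$ contains $b$ but neither $a$ nor $c$, then $F\cap S\subseteq R(a,c)$.*

*Proof.* Let $F=\{x\le s,\ y\le t\}$ and $p\in F\cap S$. Since $x(a)<x(b)\le s$ and $a\notin F$, we have $y(a)>t\ge y(p)$. As $a$ is a boundary point, this forces $x(p)>x(a)$. Exchanging $a$ with $c$ and $x$ with $y$ gives $x(p)<x(c)$ and $y(p)>y(c)$. ∎

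**Lemma 4.** *Let $Q$ be centrally symmetric and let $m\ge1$. Call a wedge heavy if it contains at least $m$ points of $S$. There is a set $X\subseteq S$ such that*

- *(a) every heavy $i$-wedge contains a point of $X$;*
- *(b) every heavy wedge, of any type, contains at least $m-2$ points of $S\setminus X$.*

*Proof.* The set of all boundary points satisfies (a). Let $X$ be an inclusion-minimal set of boundary points satisfying (a). By minimality, its points have distinct positions.

Let $V$ be a heavy wedge. If $V$ contains at most two points of $X$, then (b) holds for $V$. Otherwise, let $a,b,c$ be three points of $V\cap X$, from left to right. By minimality of $X$, some heavy $i$-wedge $F$ satisfies $F\cap X=\{b\}$. Lemmas 3 and 2 give
$$F\cap S\subseteq R(a,c)\subseteq V.$$
The set $F\cap S$ has at least $m$ points, and only one of them is in $X$. So $V$ contains at least $m-1$ points of $S\setminus X$. ∎

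**Corollary 5.** *If $Q$ is centrally symmetric, then every finite point set can be colored with $k$ colors so that every wedge containing at least $2nk$ of its points contains all $k$ colors.*

*Proof.* Start with $m=2nk$, and go through the $nk$ pairs $(i,\kappa)$ of a type and a color in any order. For each pair, apply Lemma 4 with type $i$ to the points that are still uncolored. Give $X$ the color $\kappa$, and decrease $m$ by $2$. The values of $m$ used are $2nk,2nk-2,\dots,2$.

By (b), a wedge that initially contains at least $2nk$ points is heavy at every step. If it has type $i$, then by (a) it receives color $\kappa$ at step $(i,\kappa)$. Color the leftover points arbitrarily. ∎

It remains to carry out the standard reduction from polygons to wedges.

*Proof of Theorem 1.* The open sets
$$U_i=\{p: f_j(p)<h_j\text{ for all }j\ne i,i+1\}$$
cover the compact set $Q$, and inside $U_i$ the polygon coincides with an $i$-wedge. By the Lebesgue number lemma, there is $\delta>0$ such that every set of diameter at most $\delta$ that meets $Q$ lies in some $U_i$.

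Partition the plane into a grid of half-open square cells of diameter $\delta$. Whenever a cell $C$ meets a translate $Q'$ of $Q$, we have $C\cap Q'=C\cap V$ for some wedge $V$. Every translate meets at most $\gamma$ cells, where $\gamma$ depends only on $Q$. Put $\alpha=2n\gamma$.

Each cell contains finitely many points of $S$. Color them by Corollary 5, separately for each cell. If a translate $Q'$ contains at least $\alpha k$ points, then at least $2nk$ of them lie in one cell $C$. Hence $C\cap Q'=C\cap V$ contains all $k$ colors. This proves part 1.

For part 2, write the family as $\{Q+p:p\in S\}$, where $S$ is locally finite. We have $z\in Q+p$ if and only if $p\in z-Q$, and $z-Q$ is a translate of $Q$. Color $S$ by part 1 and give $Q+p$ the color of $p$. Every point $z$ covered at least $\alpha k$ times is then covered by a translate of each color. ∎

## 3. Extension to all convex polygons

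**Theorem 6** (Gibson and Varadarajan [4]). *Theorem 1 holds for every convex polygon.*

Keep the notation of Section 2, but drop the symmetry assumption. Call $f_j=\lambda x+\mu y$ *negative* for the type $i$ if $\lambda,\mu<0$. Let $r_i$ be the number of such $j$. The proof of Lemma 2 still gives two facts.

- Inequality (1) holds for every $f_j$ that is not negative.
- A negative $f_j$ attains its minimum on $Q$ only at $v_i$. Thus each $f_j$ is negative for at most one type, and $\sum_i r_i\le n$.

To handle the negative functions we borrow an idea from [4]: avoid a fixed fraction of extreme points in each of these directions.

**Lemma 7.** *For every convex polygon, Lemma 4 holds with $m-4(r_i+1)$ in place of $m-2$.*

*Proof.* Put $r=r_i$. If $r=0$, the proof of Lemma 4 applies unchanged, so assume $r\ge1$. Let $\mathcal E$ consist of the inclusion-minimal sets among the sets $F\cap S$, where $F$ is a heavy $i$-wedge.

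*Choice of $X$.* For $E\in\mathcal E$, call $b\in E$ *good for $E$* if, for every negative $f_j$, at least $m/r$ points $p\in E$ satisfy $f_j(p)\le f_j(b)$. For a given $j$, fewer than $m/r$ points of $E$ fail this condition, as one sees by considering a failing point with the largest value of $f_j$. Since $|E|\ge m$, some point $b$ is good for $E$. The $i$-wedge with apex $b$ contains a boundary point $b'$. Then $b'\in E$, and $f_j(b')\ge f_j(b)$ for every negative $f_j$. So $b'$ is also good for $E$.

Choose a good boundary point for each $E\in\mathcal E$. Let $X$ be an inclusion-minimal subset of the chosen points that meets every member of $\mathcal E$. Then (a) holds, and the points of $X$ have distinct positions.

Each $E\in\mathcal E$ contains at most two points of $X$. Indeed, suppose it contains $a,b,c\in X$, from left to right. Some $E'\in\mathcal E$ satisfies $E'\cap X=\{b\}$. By Lemma 3, and by (1) applied to $x$ and $y$, we get $E'\subseteq R(a,c)\cap S\subsetneq E$. This contradicts the minimality of $E$.

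*Proof of (b).* Let $V$ be a heavy wedge. We may assume that it contains $4r+5$ points $p_0,\dots,p_{4r+4}$ of $X$, listed from left to right, since otherwise we are done. For $\ell=0,\dots,r$, put
$$b_\ell=p_{4\ell+2},\qquad R_\ell=R(p_{4\ell},p_{4\ell+4}),$$
and choose $E_\ell\in\mathcal E$ for which $b_\ell$ is good.

An $i$-wedge that contains two points of the staircase $X$ contains all points of $X$ between them. Since $|E_\ell\cap X|\le2$, the set $E_\ell$ contains neither $p_{4\ell}$ nor $p_{4\ell+4}$. Lemma 3 therefore gives $E_\ell\subseteq R_\ell$. The $r+1$ rectangles $R_\ell$ have pairwise disjoint $x$-ranges.

On at least $r$ of these rectangles, one of the two inequalities defining $V$ implies the other. Indeed, if one of the two functions is not negative, then by (1) its inequality holds throughout every $R_\ell$. If both are negative, the inequalities read $y\ge g(x)$ and $y\ge \tilde g(x)$ with $g,\tilde g$ affine, and $g-\tilde g$ changes sign in at most one of the $x$-ranges.

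Consider one of these $r$ rectangles. We have $V\cap R_\ell=\{f_j\le s\}\cap R_\ell$, where $f_j\le s$ is one of the inequalities defining $V$. If $f_j$ is not negative, then $E_\ell\subseteq V$ by (1). If it is negative, then $V$ contains all $p\in E_\ell$ with $f_j(p)\le f_j(b_\ell)$, because $b_\ell\in V$. In both cases $V$ contains at least $m/r$ points of $E_\ell$, of which at most two lie in $X$.

Summing over the $r$ disjoint rectangles, $V$ contains at least $m-2r$ points of $S\setminus X$. ∎

*Proof of Theorem 6.* Repeat the proof of Corollary 5 using Lemma 7. Start with $m=8nk$, and decrease $m$ by $4(r_i+1)$ after each step of type $i$. The decreases are positive and sum to $4k\sum_i(r_i+1)\le8nk$, so $m\ge1$ whenever the lemma is applied. Thus Corollary 5 holds for every convex $n$-gon, with $8nk$ in place of $2nk$.

The grid argument did not use symmetry, so part 1 follows. Part 2 follows as before, by applying part 1 to $-Q$. Take $\alpha$ to be the larger of the two constants. ∎

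## 4. Remarks

**Constants.** In all three proofs, $\alpha k$ is a threshold for wedges multiplied by a number of grid cells that depends on $Q$. For centrally symmetric $n$-gons, our wedge threshold is $2nk$ and that of [1] is $18k+5$. Ours is smaller for $n\le8$, while theirs has the advantage of not growing with $n$. For general convex $n$-gons our threshold is $8nk$, whereas the analysis in the arXiv version of [4] loses a factor $5n$ per wedge type and gives $n^{O(n)}k$. Some hypothesis beyond convexity is necessary, since the theorem fails for disks [7].

**Open polygons.** The proofs also apply to the interior of $Q$, because open and closed wedges cut out the same subsets of a finite set. For coverings of the plane by open translates, local finiteness can then be dropped. By compactness, each closed unit grid square is covered with the required multiplicity by finitely many members that meet it, and these members together form a locally finite subcovering. For coverings by closed polygons that are not locally finite, which are outside the scope of both [1] and this note, see [6].
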